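\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rk}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Near exponential residual finiteness growth]
{A short proof of near exponential residual finiteness growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bou-Rabee and Myropolska proved that finitely generated, just-infinite,
contracting regular branch groups with the congruence subgroup property have
near exponential residual finiteness growth. We give a one-page proof from the
definitions, which needs neither just-infiniteness nor the congruence subgroup
property. The lower bound comes from counting commuting non-abelian subgroups
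in a finite quotient. The same count shows that the Gupta--Sidki $p$-group has
residual finiteness growth $2^{n^{\log_2 p}}$ for every prime $p\geq 5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Residual finiteness growth, introduced by Bou-Rabee \cite{B}, records how large
a finite quotient must be for a short element to survive in it. For the first
Grigorchuk group this growth is exponential \cite{B}. Bou-Rabee and Myropolska
\cite{BM} found similar behaviour in a large class of branch groups. The purpose
of this article is to give a simpler proof of their result. We first fix the
functions to be estimated.

Let $G$ be a residually finite group with a finite generating set, word length
$\|\cdot\|$ and balls $B(n)$. For $g\neq 1$, let $D_G(g)$ be the least order of a
finite quotient of $G$ in which $g$ is nontrivial. The \emph{residual finiteness
growth} of $G$ is
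$$F_G(n)=\max\{D_G(g) : 1\neq g\in B(n)\}.$$
The \emph{full residual finiteness growth} $\Phi_G(n)$ is the least order of a
finite quotient into which $B(n)$ injects. We write $f\preceq f'$ if there is a
constant $C$ with $f(n)\leq f'(Cn)$ for all $n\geq1$, and $f\approx f'$ if also
$f'\preceq f$.

The next three statements are Theorems 1 and 2 and Corollary 3 of \cite{BM}, each
with some hypotheses removed. The terminology is explained in
\S\ref{sec:prelim}. For the upper bound, the group need not be branch.

\begin{thm}\label{thm:upper}
Let $H$ be a finitely generated self-similar group of automorphisms of the rooted
$d$-regular tree. If $H$ is $\lambda$-contracting, where $0<\lambda<1$, then
$$\Phi_H(n)\preceq 2^{n^{1/\log_d(1/\lambda)}}.$$
\end{thm}

\begin{rk}
Contraction is described in \cite{BM} both by an inequality with a constant
$\lambda$ and by a limit $\lambda_0$, the contraction coefficient. The proof
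there uses the inequality, and Theorem~\ref{thm:upper} covers every $\lambda$ for
which it holds. This includes every $\lambda\in(\lambda_0,1)$. If the inequality
fails at $\lambda_0$ itself, the bound with $\lambda=\lambda_0$ can be false; see
Proposition~\ref{prop:endpoint}.
\end{rk}

For the lower bound, the group need not be just-infinite or have the congruence
subgroup property.

\begin{thm}\label{thm:lower}
Let $H$ be a finitely generated regular branch group of automorphisms of the
rooted $d$-regular tree. Then there is $\delta>1$ such that
$$F_H(n)\succeq 2^{n^{1/\log_d\delta}}.$$
\end{thm}

Call $f$ \emph{near exponential} if $2^{n^c}\preceq f\preceq 2^{n^{c'}}$ for some
$c,c'>0$. Since $F_H\leq\Phi_H$, the two theorems combine as follows.

\begin{cor}\label{cor:main}
For every finitely generated contracting regular branch group $H$, the functions
$F_H$ and $\Phi_H$ are near exponential.
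\end{cor}

The main simplification is in the lower bound. In \cite{BM}, a normal subgroup of
finite index that misses a suitable element is shown to lie in a deep level
stabilizer, whose index is then estimated. The first step uses a quantitative
congruence subgroup property \cite[Proposition 3.9]{BG}, which rests on the
normal subgroup theory of branch groups \cite[Theorem 4]{G}. We do not locate the
kernel at all. We take the element to be a commutator of two automorphisms
supported below one vertex of level $k$. A quotient in which it survives contains
$d^k$ non-abelian subgroups that commute with one another, and so has order at
least $2^{d^k}$.

The idea of exploiting this pattern of commuting and non-commuting elements comes
from Ab\'ert's proof that weakly branch groups are not linear \cite{A}, and the
count itself is the usual one for central products. We keep two elementary steps
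from \cite{BM}: the estimate for the length of an element moved down the tree,
and the use of contraction to find a level on which a short element acts
nontrivially. Both are proved below. In the upper bound, we replace the estimate
of congruence quotients through the branch structure by the order of the
automorphism group of a finite tree. The survey \cite[Theorem 3.38]{DFP} already
quotes the lower bound without the two extra hypotheses, attributing it to
\cite{BM}. Our comparisons are with the arXiv version of \cite{BM}, whose
statement and proof use both.

The remaining two results are not needed for those above. For the Gupta--Sidki
groups $G_p$ with $p\geq5$, the bound $F_{G_p}(n)\succeq 2^{n^{\log_3p}}$ is
obtained in \cite{BM}, and \cite{DFP} asks for the exact growth for all $p$. Our
argument gives it when $p\neq 3$.

\begin{thm}\label{thm:gs}
For every prime $p\geq5$ we have
$F_{G_p}(n)\approx\Phi_{G_p}(n)\approx 2^{n^{\log_2p}}$.
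\end{thm}

The last result justifies our formulation of Theorem~\ref{thm:upper}.

\begin{prop}\label{prop:endpoint}
There is a finitely generated contracting regular branch group $H$ with $d=13$
and $\lambda_0=1/2$ for which $\Phi_H(n)\not\preceq 2^{n^{\log_2 13}}$.
\end{prop}

Definitions are collected in \S\ref{sec:prelim}. Theorems~\ref{thm:upper} and
\ref{thm:lower} are proved in \S\ref{sec:bounds}, and Theorem~\ref{thm:gs} and
Proposition~\ref{prop:endpoint} in \S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Residual finiteness growth}
The functions $F_G$ and $\Phi_G$ are nondecreasing in the real variable $n\geq1$.
A change of generators distorts lengths by a bounded factor, so it preserves both
functions up to $\approx$. Rescaling $n$ shows that
$R^{n^c}\approx 2^{n^c}$ for all $R>1$ and $c>0$. We write
$[g,h]=ghg^{-1}h^{-1}$, and $Z(A)$ for the centre of a group $A$.

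\subsection{Regular branch and contracting groups}
Let $X$ be an alphabet of $d\geq2$ letters. The rooted $d$-regular tree $T$ has
the finite words in $X$ as vertices, and its $k$th \emph{level} is $X^k$. The
\emph{section} $g|_v$ of $g\in\Aut T$ at a vertex $v$ is given by
$g(vw)=g(v)\,g|_v(w)$. Thus $(gh)|_v=g|_{h(v)}h|_v$.

Let $v*g$ be the automorphism that sends $vw$ to $v\,g(w)$ and fixes all other
vertices. We say that it is \emph{supported below $v$}. The map $g\mapsto v*g$ is
an injective homomorphism, $u*(v*g)=(uv)*g$, and
\begin{equation}\label{eq:conj}
h\,(v*g)\,h^{-1}=h(v)*\bigl(h|_v\,g\,(h|_v)^{-1}\bigr).
\end{equation}
Automorphisms supported below distinct vertices of the same level commute.

\begin{defn}
A group $H\leq\Aut T$ is \emph{regular branch} over a finite index subgroup $K$
if $H$ is transitive on every level and $\prod_{x\in X}x*K$ is a finite index
subgroup of $K$.
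\end{defn}

In this case $v*K\leq K$ for every vertex $v$. Also $K\neq1$, because $H$ is
infinite.

\begin{defn}
A group $H\leq \Aut T$ is \emph{self-similar} if it contains all sections of its
elements. For $0<\lambda<1$, a finitely generated self-similar group $H$ is
\emph{$\lambda$-contracting} if there is a constant $C$ such that
\begin{equation}\label{eq:contr}
\|g|_v\|\leq C(\lambda^k\|g\|+1)\qquad(g\in H,\ k\geq 0,\ v\in X^k).
\end{equation}
It is \emph{contracting} if this holds for some $\lambda$.
\end{defn}

\begin{rk}
The inequality used in \cite{BM} is $\|g|_v\|<\lambda^k\|g\|+C$ for $k\geq k_0$.
It implies \eqref{eq:contr}, since taking a section at bounded depth multiplies
length by at most a constant. The contraction coefficient (see \cite{N,BM}) is
$$\lambda_0=\limsup_{k\to\infty}\Bigl(\limsup_{\|g\|\to\infty}\,
\max_{v\in X^k}\frac{\|g|_v\|}{\|g\|}\Bigr)^{1/k}.$$
Clearly \eqref{eq:contr} gives $\lambda_0\leq\lambda$. Conversely, if
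$\lambda_0<\lambda<1$, there are $\ell\geq1$ and $c$ with
$\|g|_v\|\leq\lambda^\ell\|g\|+c$ for all $g\in H$ and $v\in X^\ell$, and
iteration gives \eqref{eq:contr}. So $H$ is contracting exactly when
$\lambda_0<1$.
\end{rk}

\section{The general bounds}\label{sec:bounds}

\subsection{The proof of Theorem \ref{thm:upper}}
Take $C$ from \eqref{eq:contr}. Choose $m$ so that every nontrivial element of
the finite set $B(3C)$ acts nontrivially on level $m$. Given $n\geq1$, put
$k=\lceil\log_{1/\lambda}n\rceil$.

A nontrivial $g\in B(2n)$ either moves a vertex of level $k$, or fixes that level
and has a nontrivial section there. By \eqref{eq:contr}, such a section lies in
$B(3C)$. In both cases $g$ acts nontrivially on level $k+m$. Hence $B(n)$ injects
into the group induced by $H$ on the tree truncated at level $k+m$. An
automorphism of this finite tree is specified by a permutation of $X$ at each of
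its fewer than $d^{k+m}$ non-leaf vertices. With $\alpha=1/\log_d(1/\lambda)$ we
have $d^k\leq d\,n^\alpha$, and so
$$\Phi_H(n)\leq (d!)^{d^{k+m}}\leq (d!)^{d^{m+1}n^\alpha}\approx 2^{n^\alpha}.$$
This is the required bound. \qed

\subsection{The proof of Theorem \ref{thm:lower}}

\begin{lem}\label{lem:count}
Let $H\leq\Aut T$ be transitive on level $k$, and let $L\leq H$ be supported below
a vertex of that level. If $A$ is the image of $L$ in a finite quotient $Q$ of
$H$, then
$$|Q|\geq |A:Z(A)|^{d^k}.$$
\end{lem}

\begin{proof}
By transitivity, $L$ has a conjugate supported below each vertex of level $k$.
The images $A_1,\dots,A_{d^k}$ of these conjugates are isomorphic to $A$ and
commute with one another. Let $P_i$ be the subgroup $A_1\cdots A_i$, with
$P_0=1$. As $P_{i-1}$ centralizes $A_i$, we have $A_i\cap P_{i-1}\leq Z(A_i)$.
Hence
$$|P_i:P_{i-1}|=|A_i:A_i\cap P_{i-1}|\geq|A:Z(A)|,$$
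and we multiply these inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $H$ be regular branch over $K$. First observe that
\begin{equation}\label{eq:centralizer}
\text{no nontrivial automorphism of $T$ centralizes $K$.}
\end{equation}
Indeed, if $h$ moves $v$, it conjugates the nontrivial subgroup $v*K\leq K$ to one
supported below $h(v)\neq v$. In particular, there are $a,b\in K$ with
$c=[a,b]\neq1$.

The group $K$ has finite index in $H$, so it has a finite generating set, which
we include among the generators of $H$. Fix a letter $x$. The endomorphism
$g\mapsto x*g$ of $K$ sends each generator to a word of length at most $\delta$
in the generators of $K$, for some $\delta>1$. Applying it $k$ times gives
\begin{equation}\label{eq:length}
\|x^k*c\|\leq C\delta^k,
\end{equation}
where $C$ is the length of $c$ in $K$.

If the nontrivial element $x^k*c=[x^k*a,\,x^k*b]$ survives in a finite quotient
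$Q$ of $H$, then the image of $x^k*K$ is non-abelian. So $|Q|\geq2^{d^k}$ by
Lemma~\ref{lem:count}. Taking $k=\lceil\log_\delta n\rceil$, we obtain
\[F_H(C\delta n)\geq D_H(x^k*c)\geq 2^{d^k}\geq 2^{n^{1/\log_d\delta}}.\qedhere\]
\end{proof}

\section{The Gupta--Sidki groups and an endpoint example}\label{sec:examples}

In this section $X=\Z/d\Z$, and $a$ denotes the automorphism $xw\mapsto(x+1)w$.
Both examples use a substitution that moves elements one level down while
essentially doubling their length. Such substitutions are the standard way to
show that a group is branch. The one for $G_p$ appears in \cite[\S5]{BM} and
builds on a computation in \cite{GS}. The better exponent comes from counting
powers of generators instead of letters.

\begin{lem}\label{lem:subst}
Let $H$ be a self-similar group generated by a finite set $S\ni a$ of elements of
finite order, and fix $o\in X$. Suppose that to each $s\in S$ is assigned an
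element $\hat s=a^is'a^{-i}$, with $i\in\Z$ and $s'\in S$, so that
\begin{enumerate}
\item $\hat s$ fixes the first level and $\hat s|_o=s$;
\item for each letter $x\neq o$, the sections $\hat s|_x$, $s\in S$, commute with
one another.
\end{enumerate}
Then $H$ is regular branch over $K=[H,H]$. For each fixed $g\in H$ there are
elements $g_k\in H$ of length $O(2^k)$ that fix $o^k$ and have section $g$ there.
If $g\in K$, we may take $g_k=o^k*g$.
\end{lem}

\begin{proof}
Let $\theta$ be the endomorphism $s\mapsto\hat s$ of the free group $E$ on $S$,
and evaluate words in $H$. By the first hypothesis, $\theta(w)$ fixes the first
level and has section $w$ at $o$. By the second, its other first-level sections
are trivial when $w\in[E,E]$. Represent $g$ by a word $w$, chosen in $[E,E]$ if
$g\in K$. Since $\theta$ preserves $[E,E]$, the elements $g_k=\theta^k(w)$ act as
required.

If $w$ is a product of $\ell$ powers of generators, then $\theta(w)$ is a product
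of at most $2\ell+1$ such powers, because adjacent powers of $a$ merge. Thus
$g_k$ is a product of fewer than $2^k(\ell+1)$ such powers. Each has bounded
length in $H$, as the generators have finite order.

Finally, $a$ is transitive on $X$ and the stabilizer of $o$ induces all of $H$
below $o$, so $H$ is transitive on every level. The abelianization $H/K$ is
finite. We have shown that $o*K\leq K$, and conjugation by $a$ gives $x*K\leq K$
for every letter $x$. The product of these subgroups has finite index, since the
first level stabilizer embeds in $H^d$ by taking sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}]
Here $d=p$ and $G_p=\langle a,b\rangle$, where $b$ has order $p$ and fixes the
first level. Listing the sections at the letters $1,\dots,p$, we have
$$b=(a,a^{-1},1,\dots,1,b),\qquad aba^{-1}=(b,a,a^{-1},1,\dots,1).$$
As $p\geq5$, Lemma~\ref{lem:subst} applies with $o=1$, $\hat a=b$ and
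$\hat b=aba^{-1}$. So \eqref{eq:length} holds with $x=o$, $\delta=2$ and a
suitable $C$. The proof of Theorem~\ref{thm:lower} then gives
$F_{G_p}(n)\succeq2^{n^{\log_2p}}$.

Suppose $g$ is written as $\ell$ powers of $b$ interspersed with powers of $a$. A
first-level section of $g$ is a product of $\ell$ factors, each a power of $a$ or
of $b$. After merging neighbours, at most $(\ell+1)/2$ powers of $b$ remain. At
level $k$ at most $2^{-k}\ell+1$ remain, so $G_p$ is $\frac12$-contracting.
Theorem~\ref{thm:upper} gives $\Phi_{G_p}(n)\preceq2^{n^{\log_2p}}$.
\end{proof}

For Proposition~\ref{prop:endpoint} we place an affine group with a Jordan block
inside a branch group. This use of a Jordan block is borrowed from a similar
endpoint phenomenon for expanding Thurston maps, found by Bonk and Meyer
\cite[Example 16.8]{BoM}. The action on digit expansions is the standard one; see
\cite{N}.

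\begin{proof}[Proof of Proposition \ref{prop:endpoint}]
\emph{The group.} Let $G$ be the group of maps $z\mapsto\pm z+w$ of $\Z^2$. It is
generated by the involutions $r_1,r_2,r_3$ given by $z\mapsto-z+w$ with
$w=(0,0),(1,0),(0,1)$. Put
$$M=\begin{pmatrix}2&2\\0&2\end{pmatrix},\qquad Y=\{0,1\}^2.$$
For $g\in G$ and $x\in Y$, there are unique $y\in Y$ and $g|_x\in G$ with
$$g(x+Mz)=y+M\,g|_x(z)\qquad(z\in\Z^2).$$
Identify $Y$ with $\{0,5,6,7\}\subset X=\Z/13\Z$, sending $(0,0)$ to $0$. Let $g$
act on $T$ by sending $x\in Y$ to $y$ with section $g|_x$, and fixing the other
letters with trivial sections. This action is faithful, since on $Y^k$ it is the
action on $\Z^2/M^k\Z^2=(\Z/2^k\Z)^2$.

Put $r_4=a$. For $1\leq i\leq4$, let $b_i$ fix the first level, with section $r_i$
at the letter $i$, section $b_i$ at the letter $-i$, and trivial sections at all
other letters. Then $b_i$ has the same order as $r_i$. Let $H$ be the
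self-similar group generated by all $r_i$ and $b_i$. Set
$$\hat r_i=a^{-i}b_ia^i,\qquad \hat b_i=a^ib_ia^{-i}.$$
Their sections at $0$ are $r_i$ and $b_i$. Their only other nontrivial
first-level sections are at $-2i$ and $2i$, respectively, and these eight letters
are distinct. So Lemma~\ref{lem:subst} applies with $o=0$, and $H$ is regular
branch over $K=[H,H]$.

\smallskip
\emph{Contraction.} Fix $\lambda\in(\frac12,1)$. As $M^{-1}$ has spectral radius
$\frac12$, there is a norm on $\R^2$ with $|M^{-1}z|\leq\lambda|z|$. The groups
$G,\langle b_1\rangle,\dots,\langle b_4\rangle$ have disjoint supports, so they
generate their direct product $P$. If $q\in P$ has $G$-component
$z\mapsto\pm z+w$, put $\nu(q)=|w|$. The function $\nu$ is subadditive. There is a
constant $c>0$ such that each first-level section $q|_x$ is either a power of $a$
or an element of $P$ with $\nu(q|_x)\leq\lambda\nu(q)+c$. Indeed, for $x\in Y$ the
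section has translation part $M^{-1}(w\pm x-y)$, and at the other letters it is a
power of some $r_i$ or $b_i$.

Let $R=c/(\lambda-\frac12)$. Give an expression
$h=a^{e_0}q_1a^{e_1}\cdots q_\ell a^{e_\ell}$, with $q_j\in P$, the weight
$W=\sum_j\nu(q_j)+R\ell$. Take a first-level section and merge neighbouring
factors from $P$. At most $(\ell+1)/2$ such factors remain, so the new weight is
at most
$$\lambda\sum_j\nu(q_j)+c\ell+\frac{R(\ell+1)}2=\lambda W+\frac R2.$$
At level $k$ the weight is therefore at most $\lambda^kW+R/(2-2\lambda)$. Every
$h$ has an expression of weight $O(\|h\|)$, and an expression of weight $W$
represents an element of length $O(W+1)$. Thus $H$ is $\lambda$-contracting, and
$\lambda_0\leq\frac12$.

\smallskip
\emph{Failure of the bound.} Let $t,s\in G$ be the translations by $(1,0)$ and
$(0,1)$. Since $M^m(-m,1)=(0,2^m)$, the element $s^{2^m}$ fixes $0^m$ with section
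$t^{-m}s$. Lemma~\ref{lem:subst} provides $s_m$ of length $O(2^m)$ that fixes
$0^m$ with section $s$. Hence $h_m=s_ms^{-2^m}$ has length $O(2^m)$ and fixes
$0^m$ with section $t^m$. Let $U$ be a finite generating set of $K$. By
\eqref{eq:conj} and Lemma~\ref{lem:subst}, there is a constant $C$ such that
\begin{equation}\label{eq:short}
0^m*[t^m,u]=[h_m,\,0^m*u]\in B(C2^m)\qquad(u\in U,\ m\geq1).
\end{equation}

Suppose that $\Phi_H(n)\preceq2^{n^{\log_213}}$. Then there is an integer $N$ with
$\Phi_H(C2^m)\leq N^{13^m}$ for all $m$. Take $m=|H:K|\cdot N!$, and a quotient $Q$
of order at most $N^{13^m}$ into which $B(C2^m)$ injects. By
Lemma~\ref{lem:count}, the image $A$ of $0^m*K$ satisfies $|A:Z(A)|\leq N$. Now
$t^m$ is the $N!$-th power of an element of $K$, so the image of $0^m*t^m$ lies in
$Z(A)$. The elements \eqref{eq:short} are therefore trivial in $Q$, and hence in
$H$. So $t^m\neq1$ centralizes $K$, contradicting \eqref{eq:centralizer}.

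Finally, $\lambda_0<\frac12$ would make $H$ a $\frac12$-contracting group, and
Theorem~\ref{thm:upper} would give the bound just disproved. Thus
$\lambda_0=\frac12$.
\end{proof}

\end{document}
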